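\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,comma]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dem}{\mathcal{D}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\De}{\mathsf{D}}
\newcommand{\good}{\mathsf{G}}
\newcommand{\bad}{\mathsf{B}}

\title{Which Networks Guarantee Social Learning in Nonatomic Routing Games?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Successive generations of drivers play a Wardrop equilibrium under a public belief about the cost functions. The demand is random and costs are observed only on used edges. Macault, Scarsini, and Tomala linked learning in this model to series-parallel networks. For one origin and one destination, we give necessary and sufficient conditions on the network, the capacities, and the demand distribution under which the state is learned, and under which the equilibrium is learned, whatever the costs and the prior. The state space may be infinite and the observations noisy. Series-parallel structure is the right condition when all capacities are infinite, but in general it is neither necessary nor sufficient. With several origin-destination pairs, finite capacities, and demand of full support, we characterize learning of the state and show that learning of the equilibrium has no effective characterization: with three pairs it is undecidable.
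\end{abstract}

\maketitle

\section{Introduction}

A navigation service learns about a road only from the drivers who take it. These drivers want to arrive early and do not care about the information they produce, so a road that is wrongly believed to be slow may never be tried. Fluctuations in traffic can break this circle, because on a busy day congestion pushes drivers onto roads they would otherwise avoid. In which networks can one rely on this mechanism?

\citet{MST22} turned this question into a repeated nonatomic routing game with random demand and an unknown persistent state. They speak of \emph{strong learning} when the state is eventually identified, and of \emph{weak learning} when traffic is eventually routed as under complete information. Their main theorem (Theorem~6) concerns series-parallel networks with one origin-destination pair, finitely many states, exact observations, and costs that diverge at capacity. It asserts strong learning if the demand has full support, and weak learning if the demand can approach the capacity of the network. They also state that any other network can be given capacities and costs for which learning fails. In a corrigendum \citep{MST23} they report that Theorem~6 is incorrect as published and give an amended version.\footnote{Only the abstract of the corrigendum was available to us. Our proofs use neither version of the theorem, and we claim no novelty for the fact that series-parallel structure suffices in the original model under suitable assumptions.} A sufficient condition, together with a converse in which capacities can be chosen, does not tell whether a \emph{given} network guarantees learning.

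\subsection{Our contribution}

For one origin-destination pair we answer this question for every directed network, every assignment of finite or infinite capacities, and every demand distribution. The answer is unchanged if one allows arbitrary state spaces and noisy observations. In particular it covers the combination of random demand and load-dependent noise that \citet{MST22} leave for future work.

Strong learning is guaranteed exactly when the demand has full support and the network is \emph{tight} (Theorem~\ref{th:strong}). With finite capacities, tightness means that the network is acyclic and that incoming and outgoing capacity are equal at every intermediate vertex. Weak learning is guaranteed exactly when no relevant edge can stay empty in heavy traffic and the support of the demand has no gap in an explicit range (Theorem~\ref{th:weak}). If the network has finite capacity, the first requirement says that deleting the edge lowers this capacity or creates a new bottleneck. If all capacities are infinite, it singles out the series-parallel networks. In general, testing it is coNP-complete (Theorem~\ref{th:explicit}). The main tool is a combinatorial description of the heavy-traffic limits of equilibria, which we call \emph{jams}.

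We then ask for the same characterization with several pairs, assuming finite capacities and full support. For strong learning there is a simple one. For weak learning there is none that an algorithm could check: the problem is undecidable for acyclic networks with three pairs (Theorem~\ref{th:multi}).

\subsection{Literature review}

That myopic Bayesian agents may stop producing information is the theme of the herding models of \citet{Ban92}, \citet{BHW92}, and \citet{SS00}. In routing games, whose equilibrium theory goes back to \citet{War52} and \citet{BMW56}, the closest work besides \citet{MST22} is \citet{WA19}. With constant demand, finitely many states, and Gaussian noise, they prove that limit beliefs are correct on used edges, in the spirit of the self-confirming equilibria of \citet{FL93}. They also observe that the equilibrium is learned if costs at zero load are known. Our Lemma~\ref{le:beliefs} extends the first fact by the martingale argument of \citet{Doob49}, and our sufficiency proof for weak learning builds on the second.

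\citet{MST22} rely on the monotonicity of equilibrium loads in series-parallel networks \citep{CDS21}. This property is studied for several pairs by \citet{CDS23}. We do not use it. Heavy-traffic limits appear in \citet{CCMS20}, in connection with the price of anarchy. Our use of vertex potentials follows the classical duality theory of network flows \citep{FF62,Roc84}, and we borrow from \citet{CDH16} the obstruction to being series-parallel. The undecidability proof starts from the theorem of \citet{Hoo66} and the piecewise affine encoding of Turing machines found in \citet{Moo90} and \citet{BBKPT01}.

\subsection{Outline of the paper}

Sections~\ref{se:static} and~\ref{se:dynamic} set up the stage game and the dynamics. Section~\ref{se:learning} states the results, and Section~\ref{se:proofs} proves them. Section~\ref{se:conclusion} discusses noise and open questions.

\section{Routing games with unknown network state}\label{se:static}

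A \emph{network} $\net$ is a finite directed multigraph $(\V,\E)$ with capacities $\gamma_e\in(0,\infty]$ and origin-destination pairs $(\Or_i,\De_i)$, $i=1,\dots,k$, where $\Or_i\ne\De_i$. A \emph{route} of pair $i$ is a simple path from $\Or_i$ to $\De_i$. Every pair has a route, and every edge and vertex lies on a route.

A \emph{flow} for the demand $d\in\R_+^k$ distributes a mass $d_i$ over the routes of each pair $i$. The \emph{load} $x_e$ is the total mass crossing $e$, and $e$ is \emph{used} if $x_e>0$. The flow is \emph{feasible} if $x_e<\gamma_e$ for all $e$. The demands that admit a feasible flow form a convex set $\dem$. When $k=1$ we drop the index $i$, and $\dem=[0,\gamma)$, where the \emph{capacity} $\gamma$ of the network is the least total capacity of a cut. We write $\gamma^{-e}$ for the capacity that is left when $e$ is deleted.

A cost function $c_e\colon[0,\gamma_e)\to\R_+$ is \emph{admissible} if it is continuous, strictly increasing, and tends to $\infty$ at $\gamma_e$. The cost of a route is the sum of the costs of its edges.

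\begin{definition}
A feasible flow is a \emph{Wardrop equilibrium} for the profile $c=(c_e)_{e\in\E}$ if every route with positive mass is a cheapest route of its pair.
\end{definition}

For admissible $c$ and $d\in\dem$ there is a unique equilibrium load vector $x^*(d,c)$ (Lemma~\ref{le:eq}).

The unknown state $\Theta$ takes values in a standard Borel space and has prior law $\mu$. Each state $\theta$ has an admissible profile $c(\cdot,\theta)$, and distinct states have distinct profiles. Each $c_e(x,\cdot)$ is measurable and $\mu$-integrable. The expected costs $c_e(x,\mu)=\int c_e(x,\theta)\,d\mu(\theta)$ are then admissible, by dominated and monotone convergence. We write $x^*(d,\mu)$ for their equilibrium load.

\section{Dynamic routing games with unknown state}\label{se:dynamic}

In period $t=1,2,\dots$ a demand $D^t$ is drawn from a distribution $F$ on $\dem$, independently of $\Theta$ and of the past. We denote by $S$ the support of $F$, which is closed relative to $\dem$. The load is $x^t=x^*(D^t,\mu^t)$, where $\mu^t$ is the conditional law of $\Theta$ given the public history of the earlier periods. The public history records $D^t$, $x^t$, and
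\[
c_e(x^t_e,\Theta)+\xi^t_e\qquad\text{for each edge with }x^t_e>0.
\]
As in the examples of \citet{MST22}, nothing is observed on an unused edge. Conditionally on $\Theta$, $D^1,\dots,D^t$, and $\xi^1,\dots,\xi^{t-1}$, the noise $\xi^t_e$ has mean zero and variance at most $V(D^t,x^t)$, for some continuous function $V$. The original model has $k=1$, finitely many states, and no noise.

Let $\mu^\infty$ be the conditional law of $\Theta$ given the entire public history. It is the martingale limit of $\mu^t$.

\begin{definition}
\emph{Strong learning} occurs if $\mu^\infty=\delta_\Theta$ almost surely. \emph{Weak learning} occurs if, almost surely, $x^*(d,\mu^\infty)=x^*(d,\delta_\Theta)$ for all $d\in S$. The pair $(\net,F)$ \emph{guarantees} strong (weak) learning if it occurs for all state spaces, priors, costs, and noises as above.
\end{definition}

Weak learning is required only at demands that can occur, as in Example~4 of \citet{MST22}.

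\section{Learning in the dynamic game}\label{se:learning}

Until Section~\ref{se:several} there is one origin-destination pair. For $p\colon\V\to\R$ and $e=(u,v)$, put $\Delta_ep=p(v)-p(u)$. A network is \emph{series-parallel} (SP) if it can be built from single edges by composition in series and in parallel.

\begin{definition}
A \emph{jam} is a vector $\ell\in\prod_e[0,\gamma_e]$, possibly with infinite entries, such that:
\begin{enumerate}[(a)]
\item the sum of $\ell$ over the edges leaving $\Or$ is $\gamma$, and at each vertex other than $\Or,\De$ the incoming and outgoing sums are equal in $[0,\infty]$;
\item there is a \emph{potential} $\pi\colon\V\to\R$ such that, for every edge,
\[
\Delta_e\pi>0\iff \ell_e=\gamma_e,\qquad\qquad \Delta_e\pi<0\implies\ell_e=0.
\]
\end{enumerate}
The edge $e$ is \emph{saturated} if $\ell_e=\gamma_e$ and \emph{empty} if $\ell_e=0$.
\end{definition}

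Only the order of the values of $\pi$ matters. Hence the jams are described by finitely many systems of linear inequalities, in which no cost function appears.

\begin{definition}
A network is \emph{tight} if the following hold.
\begin{enumerate}[(T1)]
\item It is acyclic, and at each vertex other than $\Or,\De$ the incoming and outgoing capacities have the same sum in $(0,\infty]$.
\item The edges of infinite capacity, if there are any, form an SP network from $\Or$ to $\De$. Whenever $\net$ has a path from one vertex of this SP network to another, so does the SP network.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:strong}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $(\net,F)$ guarantees strong learning.
\item $S=[0,\gamma)$ and $(\gamma_e)_{e\in\E}$ is the only jam.
\item $S=[0,\gamma)$ and $\net$ is tight.
\end{enumerate}
\end{theorem}

Call an edge \emph{relevant} if it is used by a feasible flow whose demand lies in $S$ and whose used edges contain no cycle. All edges are relevant if $S=[0,\gamma)$. The same holds if $S\neq\{0\}$ and either $\net$ is acyclic or all capacities are infinite.

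\begin{theorem}\label{th:weak}
$(\net,F)$ guarantees weak learning if and only if every relevant edge $e$ satisfies both of the following conditions.
\begin{enumerate}[\upshape(W1)]
\item No jam leaves $e$ empty.
\item If $d\in S$ and $0<d<d'<\gamma^{-e}$, then $d'\in S$.
\end{enumerate}
\end{theorem}

Whenever the conditions of either theorem fail, our proof gives a counterexample with two states, no noise, and a single uncertain edge. So the theorems also characterize learning within the original model.

The next result makes (W1) explicit. A \emph{bottleneck} is an edge that belongs to a minimum cut.

\begin{theorem}\label{th:explicit}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let $\gamma<\infty$. An edge satisfies {\upshape(W1)} if and only if deleting it lowers the capacity of the network or creates a new bottleneck.
\item Let all capacities be infinite, let there be at least two routes, and let $S\ne\{0\}$. Strong learning is guaranteed if and only if $\net$ is SP and $S=[0,\infty)$. Weak learning is guaranteed if and only if $\net$ is SP and $S\setminus\{0\}$ is an unbounded interval.
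\item Given a network with capacities in $\mathbb{Q}\cup\{\infty\}$, it is coNP-complete to decide whether weak learning is guaranteed when $S=[0,\gamma)$. This holds even for acyclic networks.
\end{enumerate}
\end{theorem}

\subsection{Learning failure}

The following examples show that capacities and gaps in the demand matter as much as the topology.

\begin{example}[An SP network]
Put an edge of capacity $1$ in series with two parallel edges of capacity $\kappa$, and let $S=[0,\gamma)$. Strong learning is guaranteed only for $\kappa=1/2$. Weak learning is guaranteed exactly for $\kappa\le1$. At $\kappa=1$, deleting one parallel edge preserves the capacity but turns the other into a bottleneck.
\end{example}

\begin{example}[A non-SP network]
The Wheatstone network has edges $(\Or,a)$, $(\Or,b)$, $(a,b)$, $(a,\De)$, $(b,\De)$. Let $S=[0,\gamma)$. With capacities $2,1,1,1,2$, in this order, it is tight and guarantees strong learning. With all capacities equal to $1$, the edge $(a,b)$ violates (W1), and even weak learning can fail.
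\end{example}

\begin{example}[A gap in the demand]
Take two parallel edges of infinite capacity and $S=\{1\}\cup[4,\infty)$. Let $\mu(\theta_\good)=1/5$, $\mu(\theta_\bad)=4/5$, $c_1(x)=x$, and
\[
c_2(x,\theta_\good)=x+2\min\{x,1\},\qquad c_2(x,\theta_\bad)=x+2+\tfrac12(1-x)^+.
\]
Then $c_2(x,\mu)=x+2$. Edge $2$ is unused at demand $1$. At demands $d\ge4$ its load is at least $1$, where the two states agree. So the belief never moves, although in state $\theta_\good$ informed drivers would use edge $2$ at demand $1$. Unbounded demand is thus not enough for weak learning.
\end{example}

\subsection{Several origin-destination pairs}\label{se:several}

An edge of finite capacity is \emph{binding} if every reduction of its capacity makes $\dem$ strictly smaller.

\begin{theorem}\label{th:multi}
Let all capacities be finite and let $S=\dem$.
\begin{enumerate}[\upshape(a)]
\item For any number of pairs, strong learning is guaranteed if and only if every edge is binding.
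\item No algorithm decides whether weak learning is guaranteed, even for acyclic networks with integer capacities and three pairs.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{se:proofs}

\subsection{Equilibria and limit beliefs}

Here $k$ is arbitrary. If $x$ is an equilibrium load and $\hat x$ is the load of any flow with the same demand, then
\begin{equation}\label{eq:vi}
\sum_e c_e(x_e)(x_e-\hat x_e)\le0.
\end{equation}

\begin{lemma}\label{le:eq}
Let all profiles be admissible and let $d\in\dem$.
\begin{enumerate}[\upshape(a)]
\item Let $x,\bar x$ be equilibrium loads at $d$ for $c,\bar c$. If $c_e(\bar x_e)=\bar c_e(\bar x_e)$ whenever $x_e+\bar x_e>0$, then $x=\bar x$.
\item An equilibrium exists and its load is unique. If $d^n\to d$ in $\dem$ and $c^n\to c$ locally uniformly, then $x^*(d^n,c^n)\to x^*(d,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding \eqref{eq:vi} for the two equilibria gives $\sum_e(c_e(x_e)-c_e(\bar x_e))(x_e-\bar x_e)\le0$, and each $c_e$ is strictly increasing.

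(b) Uniqueness follows from (a). Fix a feasible load $\hat x$ for $d$ and put $C=\sum_ec_e(\hat x_e)\hat x_e$. Choose $b_e\in(\hat x_e,\gamma_e)$ with $c_e(b_e)(b_e-\hat x_e)>C$. Every term of \eqref{eq:vi} is at least $-c_e(\hat x_e)\hat x_e$, so every term is at most $C$. Thus \eqref{eq:vi} forces $x_e<b_e$.

Now remove the capacities and continue each $c_e$ beyond $b_e$ with slope one. This game has an equilibrium \citep{BMW56}. The same bound applies to it, so it is an equilibrium of the original game.

Finally, there are feasible loads $\hat x^n\to\hat x$ for $d^n$. Hence $x^*_e(d^n,c^n)<b_e$ for large $n$. Every limit point of the corresponding flows is an equilibrium for $(d,c)$, and uniqueness gives convergence.
\end{proof}

Let $X_e$ be the closure in $[0,\gamma_e)$ of the random set $\{x^*_e(d,\mu^\infty):d\in S\}\setminus\{0\}$.

\begin{lemma}\label{le:beliefs}
Almost surely, $\mu^\infty$-almost every $\theta$ satisfies $c_e(\cdot,\theta)=c_e(\cdot,\Theta)$ on $X_e$ for every edge $e$. In particular $c_e(\cdot,\mu^\infty)=c_e(\cdot,\Theta)$ on $X_e$.
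\end{lemma}

\begin{proof}
By martingale convergence, almost surely $c_e(x,\mu^t)\to c_e(x,\mu^\infty)<\infty$ for all $e$ and all rational $x\in[0,\gamma_e)$. These functions are increasing and the limit is admissible, so the convergence is locally uniform. Also, almost surely every $d\in S$ is the limit of a subsequence of $(D^t)$. Along that subsequence $x^t\to x^*(d,\mu^\infty)$, by Lemma~\ref{le:eq}.

Fix $e$, rationals $0<a<b<\gamma_e$, and an integer $M$. Select period $t$ if $x^t_e\in(a,b)$ and $V(D^t,x^t)\le M$. Let $n_t$ count the selected periods up to $t$, and let $I$ be the event $n_t\to\infty$. The partial sums of $\xi_e^t/n_t$ over selected periods form a martingale bounded in $L^2$. By Kronecker's lemma, the average noise over selected periods tends to zero almost surely on $I$. So the upper limit $Z$ of the average observed cost of $e$ over these periods satisfies
\[
c_e(a,\Theta)\le Z\le c_e(b,\Theta)\qquad\text{almost surely on }I.
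\]
The public history determines $I$ and $Z$. Therefore, almost surely on $I$, the same inequalities hold with $\mu^\infty$-almost every $\theta$ in place of $\Theta$. There are only countably many choices of $(e,a,b,M)$, so this holds for all of them at once.

Let $d\in S$ and $x=x_e^*(d,\mu^\infty)>0$. For all rational $a,b$ with $0<a<x<b<\gamma_e$, the event $I$ occurs for some $M$. Hence $c_e(a,\theta)\le c_e(b,\Theta)$ and $c_e(a,\Theta)\le c_e(b,\theta)$. Letting $a,b\to x$ gives equality at $x$, and continuity extends it to $X_e$.
\end{proof}

All our counterexamples have two states and no noise. In each, the states give the same cost to every used edge at $x^*(d,\mu)$, for all $d\in S$. By induction $\mu^t=\mu$ for all $t$. We then say that the belief is \emph{frozen}.

\subsection{Heavy traffic}

In this subsection and the next, $k=1$. No edge enters $\Or$ or leaves $\De$, since every edge lies on a route. At an equilibrium $x$, let $\Pi(v)$ be the cost of a cheapest path from $\Or$ to $v$. Then
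\begin{equation}\label{eq:pot}
\Delta_e\Pi\le c_e(x_e)\text{ for all }e,\qquad\text{with equality if }x_e>0.
\end{equation}
In particular, the used edges contain no cycle. Conversely, a feasible flow that satisfies \eqref{eq:pot} for some function $\Pi$ is an equilibrium.

We will also use that \emph{the edges on which a jam is infinite form a union of routes}. Indeed, the potential increases along these edges, and by conservation each of them extends, through such edges, backward to $\Or$ and forward to $\De$.

\begin{lemma}\label{le:jam}\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $c$ is admissible, $d^n\to\gamma$, and $x^*(d^n,c)\to\ell$ in $[0,\infty]^\E$, then $\ell$ is a jam. In particular, jams exist.
\item For every jam $\ell'$ there are a jam $\ell\le\ell'$, loads $x(d)$ for $d\in[0,\gamma)$, and a continuous map $\tau\colon\R_+\to\R_+^\E$ with the following properties. The function $x_e$ is zero if $\ell_e=0$, and otherwise it increases strictly and continuously from $0$ to $\ell_e$. For every continuous, strictly increasing, unbounded $\psi\colon[0,\gamma)\to\R_+$ there is an admissible profile whose equilibrium at $d$ has load $x(d)$ and edge costs $\tau(\psi(d))$.
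\end{enumerate}
\end{lemma}

We call such a profile a \emph{realization} of $\ell'$.

\begin{proof}
(a) The conservation equations pass to the limit. Let $\Pi^n$ be as in \eqref{eq:pot}. Along a subsequence, every difference $\Pi^n(v)-\Pi^n(u)$ converges in $[-\infty,\infty]$. Having a finite limit is an equivalence relation on the vertices, and its classes are linearly ordered. So there is a function $\pi$ with $\pi(v)>\pi(u)$ exactly when the limit is $+\infty$.

If $\ell_e=\gamma_e$, then $e$ is eventually used and its cost diverges, so $\Delta_e\pi>0$. If $\ell_e<\gamma_e$, its cost is bounded, so $\Delta_e\pi\le0$. If $\Delta_e\pi<0$, then eventually $\Delta_e\Pi^n<0$, so $e$ is unused.

(b) Let $\pi$ be a potential of $\ell'$. It is constant on any cycle of nonempty edges, so the edges of such a cycle are unsaturated and have finite entries. Subtracting multiples of cycles gives a jam $\ell\le\ell'$ with the same potential and acyclic support. Choose $p$ with $\Delta_ep>0$ on this support.

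Let $U=\{e:\ell_e=\infty\}$, and let $z$ be the load of a flow that uses exactly $U$, with $z=0$ if $U=\emptyset$. There is a finite nonnegative vector $f$ that agrees with $\ell$ outside $U$ and is conserved at all vertices other than $\Or,\De$. To get it, start with zero on $U$. Conservation can fail only at endpoints of edges of $U$, and it is restored by adding flow along paths in $U$ from $\Or$ or to $\De$. The vectors
\[
\frac{s}{1+s}\,f+sz,\qquad s\ge0,
\]
are loads of feasible flows. They increase to $\ell$, strictly on its support, and their demand increases strictly from $0$ to $\gamma$. Parametrize them by the demand to obtain $x(d)$.

Put $\Pi_s=\frac{s}{1+s}p+s\pi$. Let $\tau_e(s)=\Delta_e\Pi_s$ if $\ell_e>0$, and $\tau_e(s)=|\Delta_ep|\ge\Delta_e\Pi_s$ if $\ell_e=0$. When $\ell_e>0$, the function $\tau_e$ is strictly increasing, and it is unbounded exactly when $e$ is saturated. Hence $c_e(x_e(d))=\tau_e(\psi(d))$ defines a function on $[0,\ell_e)$ that is admissible or extends to an admissible one. When $\ell_e=0$, take any admissible $c_e$ with $c_e(0)=|\Delta_ep|$. Then \eqref{eq:pot} holds at $x(d)$ with $\Pi=\Pi_{\psi(d)}$.
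\end{proof}

\begin{lemma}[{\citealp[Theorem~3.5]{CDH16}}]\label{le:chen}
A network that is not SP contains a route $r$ through four distinct vertices $a,u,v,b$, in this order, and two vertex-disjoint paths, from $a$ to $v$ and from $u$ to $b$, that meet $r$ only at their ends. Here $a=\Or$ and $b=\De$ are allowed.
\end{lemma}

When $\gamma=\infty$, let $\net_\infty$ be the union of the routes all of whose edges have infinite capacity.

\begin{lemma}\label{le:infinite}
Let $\gamma=\infty$.
\begin{enumerate}[\upshape(a)]
\item Let $H\subseteq\net_\infty$ be an acyclic union of routes and let $u,v$ be vertices of $H$. If there is a path from $u$ to $v$ in $\net$ but not in $H$, then some jam has an empty edge.
\item If $\net_\infty$ is not SP, then some jam has an empty edge.
\item If $\net_\infty$ is SP, then every jam saturates all of its edges.
\end{enumerate}
\end{lemma}

\begin{proof}
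(a) Adding the edge $(v,u)$ to $H$ creates no cycle. So there is $p\colon\V\to\R$ that increases along the edges of $H$ and has $p(v)<p(u)$. Let $z$ be the load of a flow of demand one that uses exactly $H$. On $H$ put $c_e(x)=\alpha_ex$, where $\alpha_e=\Delta_ep/z_e$. Elsewhere choose admissible costs with $c_e(x)\ge x^2$.

Let $x=x^*(d,c)$. Since $x-dz$ is a circulation, $\sum_e(x_e-dz_e)\Delta_ep=0$. So \eqref{eq:vi} with $\hat x=dz$ gives
\[
\sum_{e\in H}\alpha_e(x_e-dz_e)^2\le\sum_{e\notin H}\bigl(d\,x_e\Delta_ep-x_e^3\bigr)\le Cd^{3/2}
\]
for a constant $C$. Thus $x_e/d\to z_e>0$ on $H$ as $d\to\infty$. By \eqref{eq:pot}, $(\Pi(v)-\Pi(u))/d\to p(v)-p(u)<0$. For large $d$, some edge of the path from $u$ to $v$ therefore has $\Delta_e\Pi<0$ and is unused. Pass to a subsequence and apply Lemma~\ref{le:jam}(a).

(b) Apply Lemma~\ref{le:chen} to $\net_\infty$. Let $H$ be the resulting subgraph without the part of $r$ between $u$ and $v$, and use (a).

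(c) Let $\pi$ be the potential of a jam. The edges of $\net_\infty$ along which $\pi$ increases are those where the jam is infinite. They form a nonempty union of routes, so $\pi(\Or)<\pi(\De)$. It suffices to prove the following claim for SP networks: if $\pi$ is larger at the destination than at the origin, and the increasing edges form a union of routes, then all edges are increasing.

We use induction, the case of one edge being clear. In a parallel composition, both parts inherit the hypotheses. In a series composition, some edge is increasing, hence so is an entire route. This route passes through the middle vertex, so again both parts inherit the hypotheses.
\end{proof}

\begin{lemma}\label{le:tolls}
Let $c$ and $c'$ be admissible, with $c'_e=c_e+\kappa_e$ for constants $\kappa_e$. At every demand, their equilibrium costs on any edge differ by at most $2\sum_e|\kappa_e|$.
\end{lemma}

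\begin{proof}
Let $x,x'$ be the equilibrium loads and $\Pi,\Pi'$ their potentials. Fix an edge $f$ with $x_f\ne x'_f$, the other case being trivial. Decomposing the circulation $x'-x$ into undirected cycles gives a circulation $\varepsilon\in\{0,\pm1\}^\E$ with $\varepsilon_f\ne0$ whose nonzero entries have the sign of $x'_e-x_e$. By \eqref{eq:pot},
\[
\sum_e\varepsilon_ec'_e(x'_e)\le\sum_e\varepsilon_e\Delta_e\Pi'=0=\sum_e\varepsilon_e\Delta_e\Pi\le\sum_e\varepsilon_ec_e(x_e).
\]
Hence $\sum_{e:\,\varepsilon_e\ne0}|c_e(x'_e)-c_e(x_e)|\le\sum_e|\kappa_e|$, and the claim follows.
\end{proof}

\subsection{One origin-destination pair}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
(ii)$\Rightarrow$(i). The function $x_e^*(\cdot,\mu^\infty)$ is continuous and vanishes at $0$. By Lemma~\ref{le:jam}(a) it tends to $\gamma_e$. So $X_e=[0,\gamma_e)$. By Lemma~\ref{le:beliefs}, $\mu^\infty$-almost every state has the same profile as $\Theta$, and therefore equals $\Theta$.

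(i)$\Rightarrow$(ii). Suppose that a jam has $\ell'_e<\gamma_e$. Let one state be a realization of this jam, and obtain the other by adding $(x-\ell'_e)^+$ to the cost of $e$. The expected costs agree with the realization at all its equilibrium loads. So the equilibria are the same and the belief is frozen.

Suppose instead that $S$ misses an interval $[a,b]\subset(0,\gamma)$ with $a<b$. Let one state be a realization of any jam, and take an edge whose load $x_e(d)$ is strictly increasing. Obtain the other state by changing its cost only on $(x_e(a),x_e(b))$. The belief is again frozen.

(ii)$\Rightarrow$(iii). As $(\gamma_e)$ is a jam, it is conserved and its potential increases along every edge. This gives (T1). The edges of infinite capacity, if any, form a union of routes, so they form $\net_\infty$. No jam has an empty edge, so parts (b) and (a) of Lemma~\ref{le:infinite} give (T2).

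(iii)$\Rightarrow$(ii). Let $\ell$ be a jam with potential $\pi$, and let $\sigma_e=\gamma_e-\ell_e\ge0$ on the edges of finite capacity. If all capacities are finite, then (T1) makes $(\gamma_e)$ a maximum flow. So $\sigma$ is a nonnegative circulation in an acyclic graph, and $\sigma=0$.

Otherwise $\ell$ saturates $\net_\infty$, by Lemma~\ref{le:infinite}(c), and $\sigma$ is conserved at each vertex outside $\net_\infty$. If $\sigma\ne0$, there is then a path of unsaturated edges from a vertex $u$ of $\net_\infty$ to another such vertex $v$. Thus $\pi(v)\le\pi(u)$. But (T2) provides a path from $u$ to $v$ in $\net_\infty$, along which $\pi$ increases. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
We begin with an observation. Let $e$ satisfy (W1) and let $c$ be admissible. Lemma~\ref{le:jam}(a) gives $\liminf_{d\to\gamma}x^*_e(d,c)>0$. Moreover, $e$ is used at every positive demand $d\ge\gamma^{-e}$. By continuity, whether or not $\gamma^{-e}=\gamma$,
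\begin{equation}\label{eq:used}
\text{if $\gamma^{-e}>0$, then $e$ is used at all demands $d<\gamma^{-e}$ close enough to $\gamma^{-e}$.}
\end{equation}

\emph{Sufficiency.} Let $d\in S$ be positive, and put $\bar x=x^*(d,\mu^\infty)$ and $x=x^*(d,\delta_\Theta)$. Equilibria are acyclic, so every edge with $x_e+\bar x_e>0$ is relevant. By Lemmas~\ref{le:eq}(a) and~\ref{le:beliefs}, it is enough to show that $\bar x_e\in X_e$ for each relevant edge.

This is clear if $\bar x_e>0$. If $\bar x_e=0$, then $d<\gamma^{-e}$, and (W2) gives $[d,\gamma^{-e})\subseteq S$. On this interval the continuous function $x^*_e(\cdot,\mu^\infty)$ starts at zero and, by \eqref{eq:used}, becomes positive. So $0\in X_e$.

\emph{Necessity of {\upshape(W1)}.} Write $\net^{-e}$ for the union of the routes that avoid $e$. Let $c^0$ be a realization of a jam that leaves a relevant edge $e$ empty. Then $e$ is never used under $c^0$, and $\gamma^{-e}=\gamma$. Let $\hat x$ be the load of an acyclic feasible flow that uses $e$ and has demand $d_0\in S$.

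Choose $p$ with $\Delta_fp\ge c^0_f(\hat x_f)$ on all edges $f$ used by $\hat x$. Add nonnegative constants to $c^0$ to get a profile $c$ with $c_f(\hat x_f)\ge\Delta_fp$ for all $f$, and with equality on the used edges. By \eqref{eq:pot}, $x^*(d_0,c)=\hat x$.

Let $x'(d)$ be the equilibrium load of $\net^{-e}$ under $c$, extended by zero. Apply Lemma~\ref{le:tolls} in $\net^{-e}$. It shows that the cost of every route of $\net$ under $c$ at $x'(d)$ is within a constant, independent of $d$, of its cost under $c^0$ at $x^*(d,c^0)$. Hence there is $M>0$ such that, once $M$ is added to $c_e$, the load $x'(d)$ is the equilibrium of $\net$ for every $d$.

Take two equally likely states: $c$, and $c$ with $2M$ added on $e$. Under the prior $e$ is never used, so the belief is frozen. In the first state, informed drivers use $e$ at $d_0$.

\emph{Necessity of {\upshape(W2)}.} We may assume that $e$ satisfies (W1). If (W2) fails, there are $0<d_0<a<b<\gamma^{-e}$ with $d_0\in S$ and $[a,b]\cap S=\emptyset$. Apply Lemma~\ref{le:jam}(b) to any jam of $\net^{-e}$, and fix admissible costs on the edges outside $\net^{-e}$ other than $e$.

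Price the edges of $\net^{-e}$ at $\tau(s)$, the edge $e$ at zero, and the other edges at their cost at zero load. Let $\phi(s)$ be the price of a cheapest route avoiding $e$ minus that of a cheapest route through $e$. This function is continuous. Under the realization given by $\psi$, and for any admissible $c_e$,
\begin{equation}\label{eq:phi}
e\text{ is unused at }d\in(0,\gamma^{-e})\iff\phi(\psi(d))\le c_e(0).
\end{equation}
Since $c_e(0)$ is arbitrary, \eqref{eq:used} shows that $\phi(s)\to\infty$ as $s\to\infty$.

Choose $s_0$ with $\phi>0$ on $[s_0,\infty)$, and put $M=\max_{[s_0,s_0+1]}\phi$. Choose $s_1>s_0+1$ with $\phi>M$ on $[s_1,\infty)$. Take $\psi$ with $\psi(0)=s_0$, $\psi(a)=s_0+1$, and $\psi(b)=s_1$. Let $\bar c_e$ be admissible, with $\bar c_e(0)=M$ and $\bar c_e(x)-x$ nondecreasing. Under the resulting profile, $e$ is unused on $[0,a]$ and used on $[b,\gamma)$. By continuity and (W1), its load on $[b,\gamma)$ is at least some $\delta>0$. Define two admissible costs by
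\[
c_e(x,\theta_\good)=\bar c_e(x)-M(1-x/\delta)^+,\qquad c_e(x,\theta_\bad)=\bar c_e(x)+\tfrac\delta2(1-x/\delta)^+,
\]
and choose the prior so that their mean is $\bar c_e$. For $d\in S$ the load of $e$ is zero or at least $\delta$, so the belief is frozen. But $c_e(0,\theta_\good)=0$, so by \eqref{eq:phi} informed drivers use $e$ at $d_0$ in state $\theta_\good$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
(a) Maximum flows are understood here in the usual sense, with $0\le\ell_e\le\gamma_e$. By the max-flow min-cut theorem, the bottlenecks are the edges saturated by every maximum flow. We claim that the jams are the maximum flows that saturate only bottlenecks.

A jam is finite, since $\gamma<\infty$, so it is a maximum flow. If it saturates $(u,v)$, consider $W=\{w:\pi(w)\le\pi(u)\}$. The edges leaving $W$ are saturated and those entering $W$ are empty. The net flow out of $W$ is therefore positive. So $W$ contains $\Or$ but not $\De$, and it defines a minimum cut containing $(u,v)$.

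Conversely, let $\ell$ be a maximum flow that saturates only bottlenecks. Let $\pi(v)$ be the number of sets $W\ni\Or$ that define a minimum cut and do not contain $v$. An edge that enters such a set is empty, and an edge leaves one of them if and only if it is a bottleneck. So $\pi$ is a potential for $\ell$. This proves the claim.

A jam with $\ell_e=0$ is thus a maximum flow that avoids $e$ and saturates only bottlenecks of $\net$. Then deleting $e$ preserves the capacity and creates no bottleneck. Conversely, suppose that deleting $e$ has neither effect. Each non-bottleneck is then left unsaturated by some maximum flow that avoids $e$. The average of these flows is a jam with $\ell_e=0$.

(b) By Lemma~\ref{le:infinite}, the only jam of an SP network is infinite everywhere, while any other network has a jam with an empty edge. All edges are relevant, each $\gamma^{-e}$ is $0$ or $\infty$, and some $\gamma^{-e}$ is $\infty$. Apply Theorems~\ref{th:strong} and~\ref{th:weak}.

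(c) Weak learning is guaranteed exactly when no jam has an empty edge. Given an edge and the order of the values of $\pi$, the existence of a jam that leaves this edge empty is a linear feasibility problem. So the problem is in coNP.

For hardness we use the NP-complete problem \textsc{Partition} \citep{Karp72}: given positive integers $b_1,\dots,b_n$ with even sum $2B$, does some subset have sum $B$? Put $L=4B$ and $\beta=B-\frac12$. Consider the following acyclic network, where $i=1,\dots,n$.
\[
\begin{array}{l|l}
\text{edges}&\text{capacity}\\\hline
(\Or,p_i),\ (p_i,q_i),\ (q_i,\De)&\infty\\
(\Or,u_i),\ (v_i,\De)&2L-b_i\\
(u_i,p_i),\ (u_i,u),\ (v,v_i),\ (q_i,v_i)&L\\
(u,\De),\ (\Or,v)&nL-\beta\\
(u,v)&\beta
\end{array}
\]
In any jam, $\pi(\Or)<\pi(p_i)<\pi(q_i)<\pi(\De)$ by Lemma~\ref{le:infinite}(c). Let $\sigma=(\gamma_e-\ell_e)$ be the slack on the finite edges. It is conserved at $u$ and $v$. Its net outflow at $u_i$ and its net inflow at $v_i$ both equal $b_i$.

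Suppose that $(\Or,u_i)$ has slack. Then $\pi(u_i)\le\pi(\Or)$, so $(u_i,p_i)$ is saturated and $(u_i,u)$ has slack. In the same way $(u,\De)$ is saturated, so $(u,v)$ and some $(v,v_j)$ have slack. Then $\pi(v_j)\le\pi(\Or)$, so $(q_j,v_j)$ is empty and $(v_j,\De)$ is saturated. This gives $2L-b_j\le L$, which is false. So all edges $(\Or,u_i)$ are saturated, and by symmetry so are all edges $(v_i,\De)$. Consequently no slack exceeds $2B$, and only $(u,v)$ can be empty.

Suppose that it is. Let $I=\{i:\sigma(u_i,u)>0\}$ and $J=\{j:\sigma(v,v_j)>0\}$. The $b_i$ in each set sum to at least $\beta$, hence to at least $B$. For $i\in I$ and $j\in J$,
\[
\pi(q_j)\le\pi(v_j)=\pi(v)\le\pi(u)=\pi(u_i)\le\pi(p_i).
\]
So $I$ and $J$ are disjoint and solve the \textsc{Partition} instance.

Conversely, given a solution $(I,J)$, put $\pi(\Or)=-2$, $\pi(\De)=2$, and $\pi(u)=\pi(v)=0$. Give $(u_i,p_i,q_i,v_i)$ the values $(0,0,1,1)$ for $i\in I$ and $(-1,-1,0,0)$ for $i\in J$. Put slack $\beta$ on $(u,v)$. Put slack $b_i\beta/B$ on $(u_i,u)$ for $i\in I$ and on $(v,v_i)$ for $i\in J$. Give $(u_i,p_i)$ and $(q_i,v_i)$ the positive slacks that conservation requires, and saturate all other edges. This is a jam with $(u,v)$ empty.
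\end{proof}

\subsection{Several origin-destination pairs}

\begin{proof}[Proof of Theorem~\ref{th:multi}(a)]
If $e$ is binding, then for each small $\delta>0$ there is a demand at which every feasible flow has $x_e\ge\gamma_e-\delta$. Since $\dem$ is connected and contains $0$, we get $X_e=[0,\gamma_e)$. If all edges are binding, Lemma~\ref{le:beliefs} gives strong learning.

Suppose that lowering $\gamma_e$ by $\delta>0$ leaves $\dem$ unchanged. Take $c_f(x)=1/(\gamma_f-x)$ on all edges, so that the equilibrium $x$ is an analytic center in the sense of \citet{Son86}. Applying \eqref{eq:vi} with a feasible $\hat x$ such that $\hat x_e<\gamma_e-\delta$ gives
\[
\sum_f\frac{\gamma_f-\hat x_f}{\gamma_f-x_f}\le|\E|.
\]
So $x_e\le\gamma_e-\delta/|\E|$ at every demand. A second state that differs only above this load on $e$ gives a frozen belief.
\end{proof}

Part (b) needs three lemmas.

\begin{lemma}\label{le:unused}
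An acyclic network with $S=\dem$ guarantees weak learning if and only if, for every admissible profile, every edge is used at some demand.
\end{lemma}

\begin{proof}
Under this condition, the range of $x^*_e(\cdot,\mu^\infty)$ is a nondegenerate interval that contains $0$, so it lies in $X_e$. Lemmas~\ref{le:eq}(a) and~\ref{le:beliefs} give weak learning.

Conversely, let $e$ be unused at all demands under $c$. Choose $p$ increasing along all edges, and add $M\Delta_fp$ to the cost of each edge $f$. This adds the same amount to all routes of a pair, so the equilibria do not change. Take two equally likely states in which the new cost of $e$ is lowered or raised by $M\Delta_ep$. The belief is frozen. Fix a demand that is positive for some pair with a route through $e$. For large $M$, in the first state this route is strictly cheaper than the routes that the pair uses under the prior. So weak learning fails.
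\end{proof}

An \emph{infinite orbit} of $K\subseteq[0,1]^3\times[0,1]^3$ is a sequence $(w^n)_{n\ge0}$ with $(w^n,w^{n+1})\in K$ for all $n$. The next lemma is a standard consequence of the theorem of \citet{Hoo66}, which states that no algorithm decides whether a Turing machine has a state and an infinite tape content from which it never halts.

\begin{lemma}\label{le:hooper}
It is undecidable whether a nonempty finite union $K$ of rational polytopes in $[0,1]^3\times[0,1]^3$ has an infinite orbit.
\end{lemma}

\begin{proof}
Represent the machine states by distinct rationals in $[0,1]$ and the symbols by $0,\dots,h-1$. The maps $\iota_a(x)=(x+2a)/(2h)$ send $[0,1]$ onto disjoint intervals. For a word $\alpha$, let $\iota_\alpha$ be the composition of the maps of its symbols. A step of the machine changes the state from $q$ to $q'$ and replaces the first symbols $a,b$ of the two half-tapes by words $\alpha,\beta$. Let $K$ be the union, over all such steps, of the polytopes
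\[
\bigl\{\bigl((q,\iota_a(x),\iota_b(y)),(q',\iota_\alpha(x),\iota_\beta(y))\bigr):x,y\in[0,1]\bigr\}.
\]
Coding a half-tape $a_0a_1\cdots$ by $\lim_n\iota_{a_0\cdots a_n}(0)$ turns an infinite computation into an infinite orbit. Conversely, decode $\iota_a(x)$ as $a$ followed by the decoding of $x$, and decode any point outside the intervals as $00\cdots$. This turns an infinite orbit into an infinite computation.
\end{proof}

We now express the existence of an orbit as an inequality between two curves.

\begin{lemma}\label{le:curves}
From $K$ one can compute finite nonempty sets $A,B$ of vectors in $\R^5\times\R^5$ with positive integer entries such that the function
\[
\Phi(g,g')=\max_{a\in A}\langle a,(g,g')\rangle-\max_{b\in B}\langle b,(g,g')\rangle
\]
has the following properties.
\begin{enumerate}[\upshape(a)]
\item If $K$ has an infinite orbit, there is a Lipschitz map $G\colon[1,\infty)\to\R^5$ with strictly increasing unbounded coordinates such that $0<G_j(s)\le4s$ and $\Phi(G(s),G(s'))\le0$ for all $j,s,s'$.
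\item Let $g_1,g_2\colon[0,1)\to\R^5$ be continuous, with first coordinates tending to $+\infty$ at $1$. If $\Phi(g_1(r),g_2(r'))$ is bounded above over all $r,r'$, then $K$ has an infinite orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Describe each polytope $P$ of $K$ by inequalities $\langle\alpha,(w,w')\rangle\le\alpha_0$ with integer coefficients, including those of the unit cube. Put
\[
\rho(s,w,w')=\min_P\ \max_{(\alpha,\alpha_0)\text{ of }P}\bigl(\langle\alpha,(w,w')\rangle-\alpha_0s\bigr)^+.
\]
This function is positively homogeneous, and $\rho(1,w,w')=0$ exactly on $K$. Let $\Lambda\ge1$ be an integer Lipschitz constant of $\rho$ for the maximum norm, and put $L=4\Lambda$. For $u=(s,z,w)$ and $u'=(s',z',w')$ in $\R\times\R\times\R^3$, let $\Psi(u,u')$ be the maximum of
\begin{equation}\label{eq:psi}
\|u-u'\|-L|s-s'|,\qquad |z'+2z|-L|s'-2s|,\qquad \rho(2s,2w,w')-L\bigl(|z|+|s'-2s|\bigr).
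\end{equation}
Change coordinates by $g=u+(0,3s,3s,3s,3s)$, and put $\Phi(g,g')=\Psi(u,u')$.

The function $\Phi$ is built from integer linear forms by sums, negations, and maxima. Differences of two maxima of such forms are closed under these operations, because $\max\{P-Q,P'-Q'\}=\max\{P+Q',P'+Q\}-(Q+Q')$. This yields $A$ and $B$. Adding one large vector to all their elements makes the entries positive.

(a) Put $w(2^n)=2^nw^n$ and interpolate linearly. On $[2^n,2^{n+1}]$ put $z(s)=(-1)^n\min\{s-2^n,2^{n+1}-s\}$. Then $w$ is $2$-Lipschitz with coordinates in $[0,s]$, and $z$ is $1$-Lipschitz with $z(2s)=-2z(s)$. So for $u(s)=(s,z(s),w(s))$, the first two terms in \eqref{eq:psi} are nonpositive at $(u(s),u(s'))$.

For the third term, choose $n$ with $|s-2^n|=|z(s)|$. The point $(2s,2w(s),w(s'))$ is within distance $4(|z(s)|+|s'-2s|)$ of $2^{n+1}(1,w^n,w^{n+1})$, where $\rho$ vanishes. So this term is nonpositive too. The curve $G$ that corresponds to $u$ has the stated properties.

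(b) Work in the coordinates $u$, and let $C>0$ bound $\Psi$ on the product of the two curves. Take a point $u=(s,z,w)$ of the first curve with $s$ large. By continuity there are points $u^+$ on the first curve and $u'$ on the second, both with first coordinate $2s$. The bound on $\Psi(u^+,u')$ gives $\|u^+-u'\|\le C$. Together with the bound on $\Psi(u,u')$, this gives
\begin{equation}\label{eq:step}
|z^++2z|\le2C,\qquad \rho(2s,2w,w^+)\le(1+\Lambda)C+L|z|.
\end{equation}
If $|z|>C$, then $z$ and $z^+$ have opposite signs, so the second coordinate vanishes on the first curve between $u$ and $u^+$. As $s\to\infty$, the parameters of both points tend to $1$. Hence the first curve has points with $|z|\le C$ and arbitrarily large $s$.

Start from such a point and iterate $u\mapsto u^+$. This gives points $(2^ns,z^n,w^n)$, $n\ge0$. By \eqref{eq:step} and induction, $|z^n|$ is bounded independently of $s$ for each $n$. By homogeneity, there are therefore constants $C_n$, independent of $s$, with
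\[
\rho\Bigl(1,\frac{w^n}{2^ns},\frac{w^{n+1}}{2^{n+1}s}\Bigr)\le\frac{C_n}{s}.
\]
The sublevel sets of $\rho(1,\cdot,\cdot)$ are compact. Letting $s\to\infty$ along a diagonal subsequence yields an infinite orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:multi}(b)]
Given $K$, we build a network that guarantees weak learning if and only if $K$ has no infinite orbit. Near capacity, pairs $1$ and $2$ will trace two curves, and pair $3$ will test the inequality of Lemma~\ref{le:curves}.

\emph{The network.} Regard $A$ and $B$ as disjoint index sets, and write their elements as $(a_{ij})$ with $i\in\{1,2\}$ and $j\in\{1,\dots,5\}$. Choose an integer $N$ so large that $a_{i0}=N-\sum_{j\ge1}a_{ij}$ is always positive. Put $m=N(|A|+|B|)$. The network has the following edges.
\begin{itemize}
\item The edges $(\Or_3,p)$ and $e^*=(p,q)$, of capacity $1$.
\item A path from $q$ to $\De_3$ for each element of $A$, and a path from $p$ to $\De_3$ for each element of $B$. These paths, called \emph{tracks}, are internally disjoint. Each has $2N$ edges of capacity $2$, whose \emph{types} alternate $1,2,\dots,1,2$. On the track of $a$, exactly $a_{ij}$ edges of type $i$ have \emph{label} $j\in\{0,\dots,5\}$, and the last edge has label $0$. Let $m_{ij}$ be the total number of edges of type $i$ and label $j$, so that $\sum_jm_{ij}=m$.
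\item One \emph{entry} edge from $\Or_i$ to each vertex that is the tail of an edge of type $i$. One \emph{exit} edge to a new vertex $h_{ij}$ from each vertex that is the head of an edge of type $i$ and label $j$.
\item The edges $f_{ij}=(h_{ij},\De_i)$, of capacity $2m_{ij}$ when $j\ge1$.
\end{itemize}
The entry edges, the exit edges, and the edges $f_{i0}$ are called \emph{wide} and have capacity $4m+2$. The network is acyclic.

A route of pair $3$ runs through one entire track, and it uses $e^*$ exactly when this is an $A$-track. A route of pair $i\in\{1,2\}$ ends with a track edge of type $i$, an exit edge, and $f_{ij}$, where $j$ is the label of that track edge. The route is \emph{short} if its only other edge is an entry edge. Each track edge lies on exactly one short route. We have
\[
\dem=\{d\in\R^3_+:\ d_3<1,\ \ d_1+Nd_3<2m,\ \ d_2+Nd_3<2m\}.
\]
These inequalities are necessary because the edges of type $i$ have total capacity $2m$. They are sufficient even without $e^*$: send $d_3$ along a $B$-track, and spread $d_i$ over the short routes in proportion to the remaining capacities of their track edges. In particular, wide edges have load below $4m+1$, so their costs are bounded.

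Below, $O(1)$ denotes a quantity bounded uniformly in the demand. At a given load, let $g_{ij}$ be the cost of $f_{ij}$ and put $g_i=(g_{i1},\dots,g_{i5})$. Let $T$ be the cost of a cheapest $B$-track minus that of a cheapest $A$-track. Suppose that the short routes of pair $i$ all cost $\lambda_i+O(1)$, for $i=1,2$. Then an edge of type $i$ and label $j$ costs $\lambda_i-g_{ij}+O(1)$, and $g_{i0}=O(1)$. So the track of $a$ costs $N(\lambda_1+\lambda_2)-\langle a,(g_1,g_2)\rangle+O(1)$, and
\begin{equation}\label{eq:T}
T=\Phi(g_1,g_2)+O(1).
\end{equation}

\emph{Step 1: every edge other than $e^*$ is used at some demand.} Fix an admissible profile. Let $d_3=0$ and $d_1,d_2\in[d_0,2m)$. The slacks of the edges of type $i$ sum to at most $2m-d_i$. So if $d_0$ is close enough to $2m$, every track edge has load above $1$ and costs more than any entry edge. A route with several track edges is then more expensive than the short route through its last one. Hence each route with positive mass has exactly one track edge.

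It follows that all track edges, exit edges, and edges $f_{ij}$ are used. All entry edges are used too. For $(\Or_1,q)$ this is because the load of $e^*$ is below $1$. Finally, $(\Or_3,p)$ is used when $d_3>0$.

\emph{Step 2: if $e^*$ is never used, then $K$ has an infinite orbit.} At the demands of Step~1, pairs $1$ and $2$ now use exactly their short routes. So \eqref{eq:T} holds. The short routes of the two pairs have no edge in common. The loads of pair $i$ thus form the equilibrium of the subnetwork of its short routes, and $g_i$ is a continuous function of $d_i$ alone. As $d_i\to2m$, the load of $f_{i1}$ tends to its capacity, so $g_{i1}\to\infty$.

For small $d_3>0$, pair $3$ avoids $e^*$, which means that $T\le c_{e^*}(0)$. By Lemma~\ref{le:eq}(b), this inequality persists at $d_3=0$. So $\Phi(g_1(d_1),g_2(d_2))$ is bounded above on $[d_0,2m)^2$, and Lemma~\ref{le:curves}(b) applies.

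\emph{Step 3: if $K$ has an infinite orbit, then some profile never uses $e^*$.} Take $G$ from Lemma~\ref{le:curves}(a). Give the track edges the cost $2/(2-x)$, which is at least $1$. Give the wide edges admissible costs that are below $1$ on $[0,4m+1]$, and give $(\Or_3,p)$ any admissible cost. For $j\ge1$, give $f_{ij}$ the cost
\[
G_j\Bigl(1+\log\frac{2m_{ij}}{2m_{ij}-x}\Bigr).
\]
Consider the equilibrium of the network without $e^*$ at any $d\in\dem$. As in Step~1, pairs $1$ and $2$ use only short routes.

For a track edge $e$, let $\sigma_e$ be its slack and $\tau_e=2/\sigma_e$ its cost. Let $y_e\le d_3<1$ be its load from pair $3$, and let $R_e$ be the cost of its short route. For $j\ge1$, the slack of $f_{ij}$ is
\begin{equation}\label{eq:slack}
\sigma_{ij}=\sum_{e\text{ of type }i\text{ and label }j}(\sigma_e+y_e).
\end{equation}
For each edge $e$ in this sum we get $g_{ij}\le4(1+\log(m\tau_e))$. Hence there is a constant $\kappa$ such that $1\le\tau_e\le R_e\le\kappa\tau_e$ for all track edges.

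Let $\lambda_i$ be the least $R_e$ among the edges of type $i$, and let $e$ have type $i$. If its short route carries mass, then $R_e=\lambda_i$. If not, its load is $y_e<1$, so $\tau_e<2$ and $1\le\lambda_i\le R_e\le2\kappa$. In both cases $R_e=\lambda_i+O(1)$, so \eqref{eq:T} holds. In both cases, too, $\sigma_e$ is within a constant factor of $1/\lambda_i$.

Every track has between $1$ and $N$ edges of type $i$ and label $j$. So the terms $y_e$ in \eqref{eq:slack} sum to a number in $[d_3,Nd_3]$. Consequently $\sigma_{ij}$ is within a constant factor of $1/\lambda_i+d_3$, for each $j\ge1$. The numbers $s_{ij}=1+\log(2m_{ij}/\sigma_{ij})$ therefore satisfy $s_{ij}=s_{i1}+O(1)$. Since $G$ and $\Phi$ are Lipschitz, $g_i=G(s_{i1})+O(1)$ and
\[
T=\Phi\bigl(G(s_{11}),G(s_{21})\bigr)+O(1).
\]
So $T$ is bounded above on $\dem$. Choose $c_{e^*}(0)$ larger than this bound and larger than $1$. Then pair $3$ does not gain from $e^*$. Neither does pair $1$, which can enter at $q$ for less than $1$, and pair $2$ has no route through $e^*$. Thus $e^*$ is unused at every demand.

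By Lemma~\ref{le:unused} and Steps 1--3, the network guarantees weak learning exactly when $K$ has no infinite orbit. Lemma~\ref{le:hooper} completes the proof.
\end{proof}

\section{Concluding remarks}\label{se:conclusion}

\subsection{Random demand and noisy costs}

Our sufficiency proofs allow noise and our counterexamples use none. Noise therefore does not change which networks and demand distributions guarantee learning. This includes the Gaussian noise of \citet{WA19}, and noise whose variance is proportional to the load or to the demand.

\subsection{Future work}

With full support, the guarantee of weak learning is decidable for one origin-destination pair and undecidable for three. We have not settled the case of two pairs. Our construction also needs finite capacities, and we do not know whether the problem is decidable for several pairs when all capacities are infinite. Finally, our results give no bound on the speed of learning.

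\section{List of symbols}

\begin{center}
\begin{tabular}{ll}
$c_e$ & cost function of edge $e$\\
$\dem$ & set of feasible demands\\
$F$, $S$ & demand distribution and its support\\
$\ell$, $\pi$ & a jam and its potential\\
$\net_\infty$ & union of the routes of infinite capacity\\
$\net^{-e}$ & union of the routes avoiding $e$\\
$x^*$ & equilibrium load vector\\
$X_e$ & closure of the positive loads of $e$ under the limit belief\\
$\gamma_e$, $\gamma$, $\gamma^{-e}$ & capacity of $e$, of the network, and of the network without $e$\\
$\Delta_ep$ & increment of $p$ along $e$\\
$\Theta$ & unknown state\\
$\mu$, $\mu^t$, $\mu^\infty$ & prior, posterior, and limit belief
\end{tabular}
\end{center}

\end{document}
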